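\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bZ}{\bar Z}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hr}{\widehat\rho}
\newcommand{\one}{\mathbf 1}
\newcommand{\snr}{\mathsf{snr}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\Var}{Var}

\title{Minimax Rates for Model Identification and Out-of-Sample Prediction with Noisy and Missing Low-Rank Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

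\begin{document}
\maketitle

\begin{abstract}
We study fixed-design regression with low-rank covariates that are observed with correlated noise and missing entries, the model in which Agarwal, Shah and Shen analyzed principal component regression (PCR). We determine the minimax rate for estimating the minimum-norm model up to absolute constants, at every signal strength, apart from a polylogarithmic window of extremely sparse sampling. The rate involves no logarithm, $\ell_1$-norm or condition number. We also find the worst-case error of PCR. It is optimal when a constant fraction of the entries is observed or when the sample size is at most of the order of the dimension. In general it has an avoidable bias, which deleting the diagonal of the Gram matrix removes. In the regime where the model can be estimated, and under one further logarithmic condition, we determine the minimax rate for out-of-sample prediction as well. That rate does not depend on the size or the spectrum of the test set.
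\end{abstract}

\section{Introduction}

Consider the error-in-variables model
\begin{equation}\label{eq:model}
y_i=\langle x_i,\beta^*\rangle+\varepsilon_i,\qquad z_i=(x_i+w_i)\circ\pi_i .
\end{equation}
The covariates $x_i\in\R^p$ are deterministic and unobserved, $w_i$ is measurement noise, and the mask $\pi_i\in\{0,1\}^p$ reveals each entry with probability $\rho$. The $n$ training covariates form a matrix $X$ of low rank $r$. The responses determine only the projection $\beta$ of $\beta^*$ onto the row space of $X$, which is the model of minimum $\ell_2$-norm.

Agarwal, Shah and Shen \cite{ASS} proved that PCR estimates $\beta$ consistently and predicts well at $m$ corrupted test points. They left open a matching lower bound, the correct dependence on $\rho$, and the scalings of $(n,m,p)$ that permit consistent prediction. We address these through two questions.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
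\textbf{Q1:} How accurately can $\beta$ be estimated, and does PCR achieve that accuracy?\\
\textbf{Q2:} How accurately can the expected test responses be predicted?}}
\end{center}

\subsection{Contributions}

\emph{Model identification.} Let $s$ be a lower bound on the nonzero singular values of $X$, let $\|\beta\|\le b$, and let $\sigma$ and $K\ge1$ be the levels of the response and covariate noise. We show that the minimax squared error is of order
\begin{equation}\label{eq:headline}
b^2\wedge\left\{\frac{\sigma^2r+b^2K^2p/\rho}{s^2}\Big(1+\frac{K^2n}{\rho s^2}\Big)+\frac{b^2K^4n^2}{s^4}\right\}.
\end{equation}
A diagonal-deleted version of PCR attains this rate. Ordinary PCR pays an additional factor $\rho^{-2}$ in the last term, and we show that this loss is real. Our bound for ordinary PCR improves Theorem 4.1 of \cite{ASS} under weaker hypotheses. For example, with fixed rank, balanced spectrum, bounded mean responses and $n=p$, the squared error bound falls from $\log(n)\{\rho^{-2}n^{-3/2}+\rho^{-4}n^{-2}\}$ to the optimal $\rho^{-1}n^{-2}$.

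\smallskip\noindent
\emph{Out-of-sample prediction.} We bound the test error of PCR without any condition on the number, rank or singular values of the test covariates. A sample-split variant attains the minimax rate. With fixed rank, balanced spectrum and bounded mean responses, this rate is $1/n+1/(\rho p)$ for every $m\ge1$.

\subsection{Organization}
Section~\ref{sec:alg} defines the estimators, Section~\ref{sec:setup} the assumptions, and Section~\ref{sec:results} states the results. Section~\ref{sec:sc} applies them to synthetic controls. Section~\ref{sec:related} covers earlier work, and Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $A^\dagger$ for the pseudoinverse. For a square matrix, $\diag(A)$ is its diagonal part and $\off(A)=A-\diag(A)$. For symmetric $G$, the matrix $G_r$ keeps the $r$ largest eigenvalues of $G$ and sets the others to zero. The subgaussian norm is $\|\xi\|_{\psi_2}=\inf\{t:\E e^{\xi^2/t^2}\le2\}$, and for a vector it is the supremum over unit marginals. The constants $C,c>0$, and those hidden in $\lesssim$ and $\asymp$, are absolute. In hypotheses, $C$ is sufficiently large and $c$ sufficiently small. We assume $n+p\ge3$ and put $L=\log(n+p)$.

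\section{Principal Component Regression}\label{sec:alg}

\subsection{Observations}
We observe $y\in\R^n$, the training covariates $Z\in\R^{n\times p}$, the test covariates $Z'\in\R^{m\times p}$, and the masks. Missing entries are recorded as zeros, and $\hr$ is the observed fraction of $Z$. The latent matrices are $X$ and $X'$. As in \cite{ASS}, the rank $r$ is given.

\subsection{Description of the Algorithms}

\emph{I: Model identification.} PCR and its diagonal-deleted version are
\[
\hb=\hr\,(Z^TZ)_r^\dagger Z^Ty,\qquad
\hb^\circ=\hr\,\big(\off(Z^TZ)\big)_r^\dagger Z^Ty .
\]
The first is exactly the estimator of \cite{ASS}.

\smallskip\noindent
\emph{II: Out-of-sample prediction.} The PCR prediction is $\widehat y=Z'\hb/\hr$. Unlike \cite{ASS}, we do not truncate the spectrum of $Z'$.

For the sample-split prediction, assign each training row to half $1$ or half $2$ by a fair coin. Let $(Z_k,y_k)$ be the data with the rows outside half $k$ set to zero. Let the columns of $Q\in\R^{p\times r}$ be the top $r$ orthonormal eigenvectors of $\off(Z_1^TZ_1)$. Then $\check y$ is the vector
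\[
Z'Q\big(Q^T\off(Z_2^TZ_2)Q\big)^\dagger Q^TZ_2^Ty_2
\]
with its entries clipped to $[-b\sqrt p,b\sqrt p]$.

\section{Problem Setup}\label{sec:setup}

\subsection{Assumptions}

\begin{assumption}[Noise]\label{as:noise}
All the $\varepsilon_i$, $w_i$ and $\pi_{ij}$ are independent. The $\varepsilon_i$ and $w_i$ are centered, with $\|\varepsilon_i\|_{\psi_2}\le\sigma$ and $\|w_i\|_{\psi_2}\le K$, where $K\ge1$. The $\pi_{ij}$ are Bernoulli$(\rho)$.
\end{assumption}

\begin{assumption}[Design]\label{as:design}
The entries of $X$ and $X'$ lie in $[-1,1]$. The matrix $X$ has rank $r$, its $r$th singular value satisfies $s_r\ge s>0$, and $\beta=X^\dagger X\beta^*$ satisfies $\|\beta\|\le b$. For statements about prediction, the rows of $X'$ lie in the row space of $X$.
\end{assumption}

This is the model of \cite{ASS}, with $s$ and $b$ naming two of its features. The coordinates of $w_i$ may be dependent, and their law is unknown and may vary with $i$. The bounds of \cite{ASS} depend on $K$ through $K+1$, so taking $K\ge1$ loses nothing in the comparison. Bounded entries force $rs^2\le np$.

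\begin{assumption}[Sampling]\label{as:samp}
$\rho\sqrt{p(n+p)}\ge10^{-4}L^6$.
\end{assumption}

Since $\sqrt x\ge10^{-4}\log^6x$ for all $x\ge1$, this holds when $\rho=1$. It also holds whenever
\[
\snr:=\rho s_r/(\sqrt n+\sqrt p)\ge1,
\]
because $s_r\le\sqrt{np}$. It is therefore implied by the hypotheses of \cite{ASS}.

\subsection{Rates}
Define
\begin{equation}\label{eq:defs}
\nu^2=\frac{K^2}{\rho},\qquad \Lambda=\frac{s^2+\nu^2n}{s^4},\qquad \eta=\frac{K^2n}{s^2},\qquad \delta=\nu^2p\Lambda+\eta^2,
\end{equation}
and
\[
\fR=\sigma^2r\Lambda+b^2\delta,\qquad \fP=\nu^2b^2+\sigma^2p\Lambda+pb^2\eta^2 .
\]
Thus \eqref{eq:headline} equals $b^2\wedge\fR$. Let $\mathcal P$ be the class of all designs, models and noise laws that satisfy Assumptions~\ref{as:noise} and~\ref{as:design} for given $(n,m,p,r,s,b,\sigma,K,\rho)$. Our lower bounds assume
\begin{equation}\label{eq:room}
2\le r\le c(n\wedge p),\qquad s^2\le c\,np/r .
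\end{equation}
The upper limits on $r$ and $s$ are, up to the constant, the conditions for $\mathcal P$ to be nonempty.

\section{Main Results}\label{sec:results}

\subsection{Model Identification}

We begin with ordinary PCR.

\begin{theorem}\label{thm:pcr}
Let Assumptions~\ref{as:noise}--\ref{as:samp} hold and let $s^2\ge C\nu^2(n+p)$. For $t\ge1$, with probability at least $1-C(np)^{-10}-e^{-t}$,
\[
\|\hb-\beta\|^2\lesssim\frac{\sigma^2(r+t)}{s^2}+b^2\Big(\frac{\nu^2p}{s^2}+\frac{\nu^4n^2}{s^4}\Big).
\]
\end{theorem}

\noindent\emph{Interpretation.} Treat $K$ and $\sigma$ as constants. Theorem 4.1 of \cite{ASS} assumes $\snr\ge C$ and bounds the same error by a multiple of
\[
\log(np)\left\{\frac{\|\beta\|^2}{\snr^2}+\frac{\sqrt n\|\beta\|_1+r(1\vee\|\beta\|_1^2)}{(n\vee p)\snr^2}+\frac{\|\beta\|_1^2}{\snr^4}\right\}.
\]
Theorem~\ref{thm:pcr} needs only $\snr\ge C\sqrt\rho$ and Assumption~\ref{as:samp}. At the same confidence level, its bound is at most a multiple of
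\[
\frac{\rho\|\beta\|^2}{\snr^2}+\frac{\rho^2(r+\log np)}{(n\vee p)\snr^2}.
\]
So the $\ell_1$ terms disappear, and each remaining term gains at least a factor $\rho$.

Diagonal deletion works at lower signal strengths and has a smaller bias.

\begin{theorem}\label{thm:dd}
Let Assumptions~\ref{as:noise}--\ref{as:samp} hold and let $\delta\le c$. For $t\ge1$, with probability at least $1-C(np)^{-10}-e^{-t}$,
\[
\|\hb^\circ-\beta\|^2\lesssim\sigma^2(r+t)\Lambda+b^2\delta .
\]
\end{theorem}

No estimator does better, even one that knows the parameters of the class.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:room}. For every estimator $\widetilde\beta$ there is an instance in $\mathcal P$ for which $\|\widetilde\beta-\beta\|^2\ge c\,(b^2\wedge\fR)$ with probability at least $1/10$.
\end{theorem}

\begin{corollary}\label{cor:minimax}
Under \eqref{eq:room} and Assumption~\ref{as:samp},
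\[
\inf_{\widetilde\beta}\sup_{\mathcal P}\E\|\widetilde\beta-\beta\|^2\asymp b^2\wedge\fR .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:lower} gives the lower bound. The zero estimator has error at most $b^2$, which suffices if $\delta>c$. Otherwise, project $\hb^\circ$ onto the ball of radius $b$ and integrate the tail in Theorem~\ref{thm:dd}. The exceptional event contributes $Cb^2(np)^{-10}\lesssim b^2\delta$, because $\delta\ge p/s^2\ge1/n$.
\end{proof}

\noindent\emph{Interpretation.} The relative error can vanish exactly when $\sigma^2r\Lambda\ll b^2$ and
\[
s^2\gg K^2\Big(\frac{p+\sqrt{np}}{\rho}+n\Big).
\]
The three parts of $\fR$ have different origins. The term $\sigma^2r\Lambda$ comes from the response noise, and $b^2\nu^2p\Lambda$ from learning the row space. The term $b^2\eta^2$ arises because correlated noise can imitate a rotation of the signal.

PCR is minimax optimal in the range of Theorem~\ref{thm:pcr} whenever $\nu^4n^2/s^4\lesssim\delta$. This includes the cases $\rho\gtrsim1$ and $n\lesssim p$. In the opposite case its extra term is attained, for every design.

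\begin{proposition}\label{prop:pcrlow}
Let Assumptions~\ref{as:design} and~\ref{as:samp} hold with $s=s_r$, and suppose that $\delta\le c$ and $\nu^4n^2/s^4\ge C\delta$. Let $\beta$ be $b$ times the $r$th right singular vector of $X$. Let $\varepsilon=0$ and $w_i\sim N(0,K^2I/4)$. With probability at least $1-C(np)^{-10}$,
\[
\|\hb-\beta\|^2\ge c\,b^2\,(1\wedge\nu^4n^2/s^4).
\]
\end{proposition}

Together with Theorem~\ref{thm:lower}, this shows that Theorem~\ref{thm:pcr} at constant confidence is sharp over $\mathcal P$ whenever its bound is below $b^2$. It also shows that PCR can fail at signal strengths where $\hb^\circ$ is consistent.

\subsection{Out-of-Sample Prediction}

For a prediction $\widetilde y\in\R^m$, let $\MSE(\widetilde y)=\|\widetilde y-X'\beta^*\|^2/m$. Put $A=X'X^\dagger$, and note that $\|A\|^2\le\|A\|_F^2\le mp/s^2$.

\begin{theorem}\label{thm:pcrpred}
Under the hypotheses of Theorem~\ref{thm:pcr}, there is an event $\cE$ of probability at least $1-C(np)^{-10}$ such that, for every $m\ge1$,
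\[
\E[\MSE(\widehat y)\one_\cE]\lesssim
\nu^2\Big(b^2+\frac{\sigma^2r}{s^2}\Big)+\frac{\sigma^2\|A\|_F^2}{m}+\frac{\|A\|^2}{m}\cdot\frac{b^2\nu^4(n+p)^2}{s^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:pred}
\textup{(a)} Assume \eqref{eq:room}. For every predictor $\widetilde y$ there is an instance in $\mathcal P$ for which $\MSE(\widetilde y)\ge c\,(pb^2\wedge\fP)$ with probability at least $1/10$.

\textup{(b)} Let Assumptions~\ref{as:noise}--\ref{as:samp} hold, with $\fR\le cb^2$ and $s^2\ge CpL$. Then
\[
\E\sqrt{\MSE(\check y)}\lesssim\sqrt{pb^2\wedge\fP}.
\]
\end{theorem}

\noindent\emph{Interpretation.} Under both sets of hypotheses, the minimax root mean squared error is of order $\sqrt{pb^2\wedge\fP}$ for every $m$. The condition $\fR\le cb^2$ says that $\beta$ can be estimated to small relative error. It implies $s^2\ge CpL$ whenever $\nu^2\ge L$ or $n\ge pL$. The term $\nu^2b^2$ is the noise that a test row carries in the direction of $\beta$. By part (a), no denoising of $Z'$ can remove it in the worst case.

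\subsection{Discussion}
Suppose that $r$, $K$ and $\sigma$ are fixed, $s^2\asymp np$ and $b^2\asymp1/p$. This is the balanced setting of Corollaries 4.1 and 4.3 of \cite{ASS}, where bounded mean responses give $\|\beta\|^2\lesssim1/p$. Each entry below holds under the hypotheses of the corresponding result. The minimax rates are capped at $1/p$ and $1$, respectively. The first row omits a logarithmic factor and, for prediction, further nonnegative terms.

\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{lcc}
\toprule
 & Identification & Prediction\\
\midrule
PCR, \cite{ASS} & $\dfrac1{\rho^2\sqrt n\,p}+\dfrac1{\rho^4(n\wedge p)^2}$ & $\dfrac{1\vee p/m}{\rho^4(n\wedge p)}+\dfrac{n\vee p}{\rho^4(n\wedge p)^2}$\\
PCR, this paper & $\dfrac1{\rho np}+\dfrac1{\rho^2p^3}$ & $\dfrac1n+\dfrac1{\rho p}+\dfrac1{\rho^2n^2}$\\
Minimax rate & $\dfrac1{\rho np}+\dfrac1{\rho^2np^2}+\dfrac1{p^3}$ & $\dfrac1n+\dfrac1{\rho p}$\\
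\bottomrule
\end{tabular}
\end{center}

For constant $\rho$, the prediction guarantee of \cite{ASS} requires $p=o(n(n\wedge m))$ and $n=o(p^2)$. The table shows that $n,p\to\infty$ is necessary and sufficient. It also shows that $\widehat y$ is rate optimal in this setting whenever $\rho\gtrsim n^{-1/2}$, which covers the whole range allowed in \cite{ASS}.

\section{Synthetic Controls}\label{sec:sc}
In the panel interpretation of \cite{ASS}, $p$ counts the donor units, while $n$ and $m$ count the periods before and after treatment. The vector $\beta$ holds the minimum-norm donor weights, and $X'\beta^*$ is the expected counterfactual path. Assumption~\ref{as:noise} allows shocks to be correlated across donors within a period.

Take a fully observed panel in the balanced setting. PCR estimates the weights with squared error $1/(np)+1/p^3$ and the path with mean squared error $1/n+1/p$. Both rates are optimal. The second holds even for a single post-treatment period, so it applies to each period separately.

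\section{Related Works}\label{sec:related}

\subsection{Principal Component Regression}
The model, the target $\beta$ and the subspace inclusion condition are from \cite{ASS}, which builds on \cite{ASSS}. The lower bound in \cite{ASS} shows constant error when $\rho=1$, $n=O(p)$ and $\snr=O(1)$. Agarwal, Harris, Whitehouse and Wu \cite{AHWW} removed the $\ell_1$-norm for fully observed covariates. Their bound is $\widetilde O(\kappa^2/\snr^2)$, where $\kappa$ is the condition number of $X$. It covers adaptively collected data, which we do not treat. The recent PCR bound in \cite[Lemma S8]{SNN} gives squared error of order $n^{-3/2}$ for a balanced square design.

For random designs, Bing et al.\ \cite{Bing} bound the prediction risk of PCR in factor regression, and Zhao \cite{Zhao} corrects PCR for a spectral noise floor. Dang, Patil and Rinaldo \cite{DPR} obtain minimax rates for learning the Bayes predictor from Gaussian covariates with isotropic measurement error. Their target differs from the latent model studied here.

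\subsection{Subspace Estimation}
The expression $p(s^2+n)/s^4$ is the rate of Cai and Zhang \cite{CZ} for singular subspaces under i.i.d.\ noise. Diagonal deletion is an established device for incomplete and unbalanced matrices; see Cai et al.\ \cite{CLCPC} and the related corrections in \cite{LW,ZCW}. What we add is its optimality for regression, with dependent noise and an arbitrary condition number. Our logarithm-free noise bounds rest on the matrix inequalities of \cite{BBvH,BvH}.

\subsection{Error-in-Variables}
Hirshberg \cite{Hir} gives finite-sample bounds for constrained and regularized least squares with noisy, approximately low-rank designs. The term $\eta^2$ quantifies the classical failure of identifiability in Gaussian error-in-variables models \cite{Rei}. Gaussian designs violate Assumption~\ref{as:design}, so our proof uses the rotation invariance of the circle in their place.

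\section{Conclusion}\label{sec:concl}
Two gaps remain. First, Corollary~\ref{cor:minimax} needs Assumption~\ref{as:samp}. If $\rho\sqrt{np}\le1$, then $\delta\ge1$ and the corollary holds without it. The unresolved case is therefore $1<\rho\sqrt{np}<10^{-4}L^6$, where Theorem~\ref{thm:lower} holds but we have not matched it. Second, we match the prediction lower bound only when $\fR\le cb^2$ and $s^2\ge CpL$. Prediction may remain possible when $\beta$ cannot be estimated, and we do not determine its rate there.

\appendix

\section{Proofs of Theorems~\ref{thm:pcr} and~\ref{thm:dd} and Proposition~\ref{prop:pcrlow}}

Write $X=USV^T$ for the compact singular value decomposition. The rows $u_i$ of $U$ satisfy $\|u_i\|^2\le\|x_i\|^2/s^2\le p/s^2$. Let $W$ and $\Pi$ have rows $w_i$ and $\pi_i$, and put
\[
M=X+W,\qquad F_{ij}=M_{ij}(\pi_{ij}/\rho-1),\qquad E=W+F,\qquad \bZ=Z/\rho=X+E .
\]
Let $D=\diag(\bZ^T\bZ)$ and
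\begin{equation}\label{eq:N}
N=E^TE-D=\off(E^TE)-\diag(X^TX+2X^TE).
\end{equation}

\noindent\emph{Key lemmas.} The first lemma is deterministic.

\begin{lemma}\label{lem:pert}
Let $D_0\in\{0,D\}$ and $G=\bZ^T\bZ-D_0$. Put $\alpha=\|U^TE\|$ and $h=\|E^TE-D_0\|+\alpha^2$, and suppose $h\le s^2/16$. Then $\lambda_r(G)\ge(s-\alpha)^2-h\ge s^2/2$, and
\begin{equation}\label{eq:p1}
\|G_r^\dagger\bZ^T\|^2\lesssim\frac{s^2+\|D_0\|}{s^4},\qquad
\|XG_r^\dagger\bZ^T\|^2\lesssim1+\frac{\|D_0\|}{s^2}.
\end{equation}
For every $\beta$ in the row space of $X$ with $\|\beta\|\le b$, the vector $\beta_0=G_r^\dagger\bZ^TX\beta$ satisfies
\begin{equation}\label{eq:p2}
\|\beta_0-\beta\|\lesssim b\Big(\frac\alpha s+\frac h{s^2}\Big),\qquad
\|X(\beta_0-\beta)+UU^TE\beta\|\lesssim\frac{bh}{s}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:noise}
Let Assumptions~\ref{as:noise}--\ref{as:samp} hold and let $\delta\le1$. There is an event $\cE$, determined by $(W,\Pi)$ and of probability at least $1-C(n+p)^{-20}$, on which
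\[
\|E\|^2+\|D\|\lesssim\nu^2(n+p),\qquad
\frac{\|U^TE\|}{s}+\frac{\|N\|}{s^2}+\Big|\frac{\hr}{\rho}-1\Big|\lesssim\sqrt\delta .
\]
\end{lemma}

\noindent\emph{Completing the proofs of Theorems~\ref{thm:pcr} and~\ref{thm:dd}.}
Both estimators have the form
\[
(\hr/\rho)\,(\beta_0+G_r^\dagger\bZ^T\varepsilon),
\]
with $D_0=0$ for $\hb$ and $D_0=D$ for $\hb^\circ$. The hypothesis of Theorem~\ref{thm:pcr} implies $\delta\le c$, so Lemma~\ref{lem:noise} applies in both cases. On $\cE$ we have $h\lesssim\nu^2(n+p)$ in the first case and $h\lesssim s^2\sqrt\delta$ in the second. Hence Lemma~\ref{lem:pert} applies too.

The matrix $G_r^\dagger\bZ^T$ has rank at most $r$ and is independent of $\varepsilon$. A net argument in its range gives
\[
\|G_r^\dagger\bZ^T\varepsilon\|^2\lesssim\sigma^2(r+t)\|G_r^\dagger\bZ^T\|^2
\]
with probability at least $1-e^{-t}$. The factor $\hr/\rho$ changes the error by a constant factor and adds $Cb\sqrt\delta$.

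Theorem~\ref{thm:dd} now follows from \eqref{eq:p1}, \eqref{eq:p2} and $\|D\|\lesssim s^2+\nu^2n$. For Theorem~\ref{thm:pcr}, note that $\delta+\nu^4(n+p)^2/s^4\lesssim\nu^2p/s^2+\nu^4n^2/s^4$ under its hypothesis. \qed

\subsection{Proof of Lemma~\ref{lem:pert}}
Let $Y=U^T\bZ=SV^T+U^TE$. Since $(I-UU^T)X=0$, we have
\[
G=Y^TY+H,\qquad H=E^TE-D_0-E^TUU^TE,\qquad\|H\|\le h .
\]
Also $s_r(Y)\ge s-\alpha\ge3s/4$. Weyl's inequality gives the bound on $\lambda_r(G)$ and places all later eigenvalues in $[-h,h]$.

Let $P$ project onto the top $r$ eigenvectors of $G$, and let $R=(G_r^\dagger)^{1/2}$. Then $\|R\|^2\le2/s^2$ and
\[
\|YR\|^2=\|P-RHR\|\le2,\qquad
\|\bZ R\|^2=\|P+RD_0R\|\le1+2\|D_0\|/s^2 .
\]
Moreover $\|XR\|\le\|YR\|+\alpha\|R\|\le2$. These bounds prove \eqref{eq:p1}.

Define $\beta_Y=Y^\dagger U^TX\beta=Y^\dagger Y\beta-Y^\dagger U^TE\beta$. The identity $\beta=(Y-U^TE)^TS^{-1}V^T\beta$ shows that $\|\beta-Y^\dagger Y\beta\|\le\alpha b/s$. Therefore $\|\beta_Y-\beta\|\le3\alpha b/s$ and $\|\beta_Y\|\le2b$.

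Since $Y\beta_Y=U^TX\beta$, we have $\bZ^TX\beta=Y^TY\beta_Y=(G-H)\beta_Y$. Thus
\begin{equation}\label{eq:split}
\beta_0-\beta_Y=-(I-P)\beta_Y-G_r^\dagger H\beta_Y .
\end{equation}
We can write $\beta_Y=Y^TY\xi$ with $\|\xi\|\le4b/s^2$, and $\|(I-P)Y^TY\|=\|(I-P)(G-H)\|\le2h$. So both terms in \eqref{eq:split} have norm $\lesssim bh/s^2$. This proves the first part of \eqref{eq:p2}.

For the second part, use
\[
U^TX(\beta_0-\beta)+U^TE\beta=Y(\beta_0-\beta_Y)-U^TE(\beta_0-\beta).
\]
Because $\|Y(I-P)\|^2\le2h$ and $\|YG_r^\dagger\|\le2/s$, equation \eqref{eq:split} bounds the first term by $Cbh/s$. The second is at most $\alpha\|\beta_0-\beta\|\lesssim bh/s$. \qed

\subsection{Proof of Lemma~\ref{lem:noise}}
We use two published results.

\emph{Matrix concentration.} Let $Y$ be a sum of independent centered matrices, each of norm at most $R$. Let $\varsigma^2=\|\E YY^T\|\vee\|\E Y^TY\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $Y$. Let $d$ be twice the larger dimension of $Y$. By \cite[Corollary 2.7 and Remark 2.1]{BvH} and \cite[Corollary 2.2]{BBvH}, with probability at least $1-de^{-t}$,
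\[
\|Y\|\lesssim\varsigma+\sqrt{\varsigma v}\log^{3/4}d+v\sqrt t+R^{1/3}\varsigma^{2/3}t^{2/3}+Rt .
\]
For $d\le2(n+p)$ and $t=21L$, this gives
\begin{equation}\label{eq:bvh}
\|Y\|\lesssim\varsigma+vL^{3/2}+RL^2 .
\end{equation}

\emph{Decoupling} \cite{dlP}. Let $(\xi_j)$ be independent, let $(\xi_j')$ be an independent copy, and let the functions $f_{jk}$ take values in a Banach space. Then
\[
\mathbb P\Big(\Big\|\sum_{j\ne k}f_{jk}(\xi_j,\xi_k)\Big\|\ge t\Big)\le C\,\mathbb P\Big(C\Big\|\sum_{j\ne k}f_{jk}(\xi'_j,\xi_k)\Big\|\ge t\Big).
\]

Each probabilistic bound below fails with probability at most $C(n+p)^{-20}$.

\smallskip\noindent
\emph{Step 1: the additive noise.} For unit vectors $a$ and $v$, the variable $a^TWv$ is $CK$-subgaussian. Net arguments give
\[
\|W\|^2\lesssim K^2(n+p),\qquad \|U^TW\|^2+\max_i\|w_i\|^2\lesssim K^2(p+L).
\]
The entries within a column of $M$ are independent and $CK$-subgaussian. Bernstein's inequality and a union bound give, for all $i,j$,
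\[
M_{ij}^2\lesssim K^2L,\qquad \sum_iM_{ij}^2\lesssim K^2(n+L),\qquad \sum_iM_{ij}^2\|u_i\|^2\lesssim K^2(r+L).
\]
Also $\sum_jM_{ij}^2\lesssim K^2(p+L)$. We condition on a $W$ with these properties. The $F_{ij}$ are then independent and centered, with variance at most $M_{ij}^2/\rho$ and with $|F_{ij}|\lesssim B:=K\sqrt L/\rho$.

\smallskip\noindent
\emph{Step 2: a product bound.} Put $\bar p=p+L^4$. Let $T$ be a fixed matrix with rows $t_1,\dots,t_n$ and at most $n+p$ columns. Apply \eqref{eq:bvh} to $Y=T^TF$, which is a sum of independent terms indexed by $(i,j)$. The term $(i,j)$ is $F_{ij}t_i$ placed in column $j$.

We have $\E YY^T\preceq C\nu^2(p+L)T^TT$, while $\E Y^TY$ is diagonal. The columns of $Y$ are independent, and each has covariance at most $C\nu^2L\,T^TT$, so $v\lesssim\nu\sqrt L\|T\|$. Hence
\begin{equation}\label{eq:prod}
\|T^TF\|\lesssim\nu\sqrt{\bar p}\,\|T\|+\max_j\Big(\frac1\rho\sum_iM_{ij}^2\|t_i\|^2\Big)^{1/2}+L^2B\max_i\|t_i\| .
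\end{equation}

\smallskip\noindent
\emph{Step 3: four choices of $T$.} Put $\tau=\nu^2\sqrt{\bar p(n+p)}$, so that $\nu^2\bar p\lesssim\tau\lesssim\nu^2(n+p)$. Assumption~\ref{as:samp} and $\delta\le1$ give
\[
L^4B^2=\nu^2L^5/\rho\lesssim\nu^2\sqrt{p(n+p)}\lesssim\tau\wedge s^2 .
\]
Taking $T=I$ yields $\|F\|\lesssim\nu\sqrt{n+p}$. This proves the bound on $\|E\|$, and the bound on $\|D\|$ follows from $\|D\|\le2n+2\|E\|^2$. Taking $T=U$ and using $\|u_i\|\le\sqrt p/s$ yields $\|U^TF\|\lesssim\nu\sqrt{\bar p}$. Hence $\|U^TE\|\lesssim\nu\sqrt{\bar p}$.

Next let $T$ be either $W$ or a conditionally independent copy $F'$ of $F$. In both cases $\|T\|\lesssim\nu\sqrt{n+p}$ and, for all $i,j$,
\[
\|t_i\|^2\lesssim\nu^2\bar p+LB^2\lesssim\tau,\qquad
\frac1\rho\sum_iM_{ij}^2\|t_i\|^2\lesssim\nu^4(n+L)(p+L)+\nu^2L^2B^2\lesssim\tau^2 .
\]
For $W$ these follow from Step 1. For $F'$ they follow from Bernstein's inequality, in the following form: a sum of independent variables in $[0,a]$ is at most twice its mean plus $CaL$. We use it with $a=CB^2$ and $a=C\nu^2LB^2$, respectively.

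Thus \eqref{eq:prod} gives $\|W^TF\|+\|F'^TF\|\lesssim\tau$. Deleting a diagonal at most doubles the norm. Decoupling the independent columns of $F$ therefore gives $\|\off(F^TF)\|\lesssim\tau$, and so
\[
\|\off(E^TE)\|\lesssim K^2(n+p)+\tau .
\]
Finally, $|(X^TE)_{jj}|\le\sqrt n\|U^TE\|$. By \eqref{eq:N}, $\|N\|\lesssim K^2(n+p)+\tau$.

\smallskip\noindent
\emph{Step 4: comparison with $\delta$.} By \eqref{eq:defs}, $K^4(n+p)^2\lesssim s^4\delta$. We claim that
\[
\nu^2\bar p\lesssim s^2\delta,\qquad\tau^2\lesssim s^4\delta .
\]
If $p\ge L^4$, this is immediate from \eqref{eq:defs} and $\delta\le1$. If $p<L^4$, Assumption~\ref{as:samp} gives $\rho^2(n+p)\gtrsim L^8$, and $s^2\le nL^4$. Then both $\tau^2\le2K^4L^4(n+p)/\rho^2$ and $s^2\nu^2\bar p\le2K^2nL^8/\rho$ are at most $CK^4(n+p)^2$. This proves the claim, and with it the bounds on $U^TE$ and $N$.

Bernstein's inequality gives $|\hr/\rho-1|\lesssim\sqrt x+x$ with $x=L/(\rho np)$. Since $x\le\nu^2\bar p/s^2\lesssim\delta$, the proof is complete. \qed

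\subsection{Proof of Proposition~\ref{prop:pcrlow}}
Put $x=\nu^2n/s^2$. The hypothesis $x^2\ge C\delta$ implies $n\ge Cp$, so Assumption~\ref{as:samp} makes $\rho n$ at least a large multiple of $L$.

Each entry of $M$ is at least $K/4$ in absolute value with probability at least $1/2$. By the binomial Chernoff bound, $\min_jD_{jj}\ge\nu^2n/64$ outside an event of probability $C(n+p)^{-20}$. Lemmas~\ref{lem:pert} and~\ref{lem:noise} with $D_0=D$ then give
\[
\lambda_r(\bZ^T\bZ)\ge\lambda_r(\bZ^T\bZ-D)+\min_jD_{jj}\ge s^2(1-C\sqrt\delta+x/64).
\]
Since $\|y\|=sb$,
\[
\|\hb\|\le\frac{\hr}{\rho}\cdot\frac{\|y\|}{\lambda_r(\bZ^T\bZ)^{1/2}}\le\frac{b\,(1+C\sqrt\delta)}{(1-C\sqrt\delta+x/64)^{1/2}}\le b\,\big(1-c(1\wedge x)\big).
\]
The last step holds because $\sqrt\delta$ is at most a small multiple of $1\wedge x$. As $\|\beta\|=b$, the claim follows. \qed

\section{Proofs of Theorems~\ref{thm:pcrpred} and~\ref{thm:pred}(b)}

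Let $E'=Z'/\rho-X'$. Subspace inclusion gives $X'=AX$ and $X'\beta^*=X'\beta$.

\begin{lemma}\label{lem:mom}
For fixed unit vectors $a,u,v$,
\[
\E(a^TEv)^2\lesssim\nu^2,\qquad\|\E N\|\lesssim K^2n,\qquad\Var(u^TNv)\lesssim\nu^4n .
\]
The first bound also holds for $E'$.
\end{lemma}

\begin{proof}
Consider one row $w+f$ of $E$, and let $\mu=x+w$ be the corresponding row of $M$. Given $w$, the $f_j$ are independent and centered, with variance at most $\mu_j^2/\rho$. Hence $\E\langle w+f,v\rangle^2\lesssim\nu^2$, and independence of the rows gives the first bound. The second follows from $\E N=\sum_i\off(\E w_iw_i^T)-\diag(X^TX)$.

For the third, it suffices to bound the second moment of each row's random contribution to \eqref{eq:N} by $C\nu^4$. The diagonal part $2\sum_ju_jv_jx_j(w_j+f_j)$ is covered by the first bound. The off-diagonal part splits into terms that satisfy
\begin{align*}
\E\big(u^T\off(ww^T)v\big)^2&=\E\Big(\langle u,w\rangle\langle v,w\rangle-\sum_ju_jv_jw_j^2\Big)^2\lesssim K^4,\\
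\E\big(u^T\off(wf^T)v\big)^2&\le\rho^{-1}\sum_kv_k^2\,\E\big[\mu_k^2(\langle u,w\rangle-u_kw_k)^2\big]\lesssim K^4/\rho,\\
\E\big(u^T\off(ff^T)v\big)^2&\le\rho^{-2}\sum_{j<k}(u_jv_k+u_kv_j)^2\,\E[\mu_j^2\mu_k^2]\lesssim K^4/\rho^2 .
\end{align*}
The term with $fw^T$ is symmetric to the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pcrpred}}
Take $D_0=0$, and let $\bar\beta=\beta_0+G_r^\dagger\bZ^T\varepsilon$. The factors $\hr$ cancel, so
\[
\widehat y-X'\beta=AX(\beta_0-\beta)+AXG_r^\dagger\bZ^T\varepsilon+E'\bar\beta .
\]
Let $\cE$ be the event of Lemma~\ref{lem:noise}. It is independent of $\varepsilon$ and $E'$, and on it $h\lesssim\nu^2(n+p)$. We bound the second moments of the three terms on $\cE$.

By \eqref{eq:p2} and $AUU^T=A$, the first term has norm at most $\|AE\beta\|+C\|A\|bh/s$. Lemma~\ref{lem:mom} gives $\E\|AE\beta\|^2\lesssim\nu^2b^2\|A\|_F^2\le m\nu^2b^2$, since $p\le s^2$. By \eqref{eq:p1}, the second term contributes at most $C\sigma^2\|A\|_F^2$. The third contributes at most $Cm\nu^2\E[\|\bar\beta\|^2\one_\cE]\lesssim m\nu^2(b^2+\sigma^2r/s^2)$. Divide by $m$. \qed

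\subsection{Proof of Theorem~\ref{thm:pred}(b)}
The hypothesis $\fR\le cb^2$ gives $\delta\le c$ and $\sigma^2r\Lambda\le b^2$. Subscripts $1$ and $2$ refer to the two halves.

\smallskip\noindent
\emph{Step 1: the split.} The matrix Chernoff bound \cite{Tropp} applies to a sum of independent positive semidefinite $r\times r$ matrices of norm at most $R$, whose expectation has least eigenvalue $\mu$. It says that the least eigenvalue of the sum is below $\mu/2$ with probability at most $re^{-\mu/(8R)}$.

Apply it to the matrices $u_iu_i^T$ selected for each half, with $\mu=1/2$ and $R=p/s^2$. As $s^2\ge CpL$, we get $X_k^TX_k\succeq X^TX/4$ for $k=1,2$, except with probability $C(n+p)^{-20}$. Condition on such a split. The halves are independent. Each is an instance of our model with the same $n,p,\rho$ and row space, and with $s/2$ in place of $s$. Let $\cE_1,\cE_2$ be their events from Lemma~\ref{lem:noise}.

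\smallskip\noindent
\emph{Step 2: the first half.} In \eqref{eq:p2} for the first half, $\beta_0$ lies in the range of $Q$, and $\beta$ is an arbitrary vector of the row space. Hence $\|(I-QQ^T)V\|\le1/2$ on $\cE_1$. Condition on a first half in $\cE_1$. All singular values of $V^TQ$ are then at least $\sqrt3/2$. The vector $\beta_Q=Q(V^TQ)^{-1}V^T\beta$ satisfies
\[
\|\beta_Q\|\le2b,\qquad X\beta_Q=X\beta,\qquad X'\beta_Q=X'\beta .
\]
So the error in $Q$ causes no bias in prediction. Put $T=Q(Q^TX_2^TX_2Q)^{-1/2}$. Then $X_2T$ has orthonormal columns and $\|T\|^2\le8/s^2$.

\smallskip\noindent
\emph{Step 3: the second half.} We have $\off(\bZ_2^T\bZ_2)=X_2^TX_2+X_2^TE_2+E_2^TX_2+N_2$. Define
\[
\Xi=T^T(X_2^TE_2+E_2^TX_2+N_2)T,\qquad
\zeta=-T^T(X_2^TE_2+N_2)\beta_Q .
\]
On $\cE_2$ we have $\|\Xi\|\lesssim\sqrt\delta$, so $\|\Xi\|\le1/2$. The prediction before clipping is $(X'+E')\check\beta$, where
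\[
\check\beta=\beta_Q+T(I+\Xi)^{-1}\zeta+T\Gamma\varepsilon_2,\qquad\Gamma=(I+\Xi)^{-1}T^T\bZ_2^T .
\]
On $\cE_2$ we also have $\|\Gamma\|^2\le4\|I+\Xi+T^TD_2T\|\lesssim s^2\Lambda$.

Let $J=X'T/\sqrt m$, so that $\|J\|_F^2\le8p/s^2$. Clipping cannot increase the error, since $|\langle x_i',\beta\rangle|\le b\sqrt p$. Using $(I+\Xi)^{-1}=I-\Xi(I+\Xi)^{-1}$, we obtain on $\cE_2$
\begin{equation}\label{eq:four}
\sqrt{\MSE(\check y)}\le\|J\zeta\|+2\|J\Xi\|_F\|\zeta\|+\|J\Gamma\varepsilon_2\|+\|E'\check\beta\|/\sqrt m .
\end{equation}

\noindent
\emph{Step 4: moments.} For unit $a,a'\in\R^r$, Lemma~\ref{lem:mom} gives
\[
\Var(a^T\Xi a')\lesssim\nu^2\Lambda,\quad\|\E\Xi\|\lesssim\eta,\quad
\Var(a^T\zeta)\lesssim b^2s^2\nu^2\Lambda,\quad\|\E\zeta\|\lesssim bs\eta .
\]
Because $r\le np/s^2$, we have $r\nu^2\Lambda\le(n/s^2)\delta\le\eta\le1$. Consequently
\[
\E\|J\zeta\|^2\lesssim pb^2(\nu^2\Lambda+\eta^2)\le b^2+pb^2\eta^2,\qquad
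\E\|J\Xi\|_F^2\lesssim\frac{p\eta}{s^2},\qquad
\E\|\zeta\|^2\lesssim b^2s^2\eta .
\]
By Cauchy--Schwarz, the second term of \eqref{eq:four} has mean at most $C\sqrt p\,b\eta$. On $\cE_2$, the third term has second moment at most $C\sigma^2p\Lambda$. The fourth has second moment at most $C\nu^2(b^2+\sigma^2r\Lambda)\lesssim\nu^2b^2$. So \eqref{eq:four} contributes at most $C\sqrt{\fP}$ to the mean.

Finally, clipping ensures $\sqrt{\MSE(\check y)}\le2b\sqrt p$ always. The exceptional events therefore contribute at most $Cb\le C\sqrt\fP$. \qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:pred}(a)}

It suffices to prove a lower bound for each term of $\fR$, capped at $b^2$, and for each term of $\fP$, capped at $pb^2$. Condition \eqref{eq:room} makes $n$ and $p$ larger than any fixed constant. Unless stated otherwise, the noise entries are independent, $N(0,K^2/4)$ for covariates and $N(0,\sigma^2/4)$ for responses. These laws satisfy Assumption~\ref{as:noise}. We take $X'=0$ when no test rows are specified.

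\subsection{Three Tools}

\emph{Assouad's argument.} Write $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. For each $\omega\in\{\pm1\}^d$ we construct a random instance that belongs to $\mathcal P$ with probability at least $24/25$. On that event its target will be $\vartheta_0+\Delta\sum_k\omega_k\vartheta_k$, with fixed orthonormal vectors $\vartheta_1,\dots,\vartheta_d$.

Suppose the marginal laws of the data satisfy $\mathsf H^2\le1/4$ whenever $\omega$ changes in one coordinate. Their total variation distance is then at most $1/2$. For uniform $\omega$, any estimator therefore misclassifies at least $d/4$ signs on average, and at least $d/8$ signs with probability at least $1/7$. Each misclassified sign costs $\Delta^2$. Since $1/7-1/25>1/10$, some fixed instance in $\mathcal P$ has squared error at least $d\Delta^2/8$ with probability at least $1/10$.

\smallskip\noindent
\emph{Hidden signs.}

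\begin{lemma}\label{lem:hell}
Let $u\perp v$, and let $P_\pm$ be the law of $\epsilon(u\pm v)+g$, where $\epsilon$ is a uniform sign and $g$ is an independent standard Gaussian vector. Then
\[
\mathsf H^2(P_+,P_-)\le8\,(1\wedge\|u\|^2)(1\wedge\|v\|^2).
\]
\end{lemma}

\begin{proof}
Let $P_0=(P_++P_-)/2$. The density of $P_\pm$ with respect to $P_0$ is $1\pm\chi$, where $\chi(z)=\tanh\langle u,z\rangle\tanh\langle v,z\rangle$. Thus $\mathsf H^2=\E_0(2-2\sqrt{1-\chi^2})\le2\E_0\chi^2$. Under $P_0$ the two factors of $\chi$ are independent. Also $\E_0\tanh^2\langle u,z\rangle\le1\wedge(\|u\|^2+\|u\|^4)\le2(1\wedge\|u\|^2)$, and likewise for $v$.
\end{proof}

We apply the lemma to each row given its mask, with $u$ and $v$ supported on disjoint coordinates. The masks on these coordinates are independent. By Jensen's inequality, we may therefore replace $\|u\|^2$ and $\|v\|^2$ by their means. We then sum over rows, and use
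\begin{equation}\label{eq:lam}
s^2\big(1\wedge s^2/(\nu^2n)\big)\le2/\Lambda .
\end{equation}

\noindent
\emph{Padding.} Let $n_1=\lfloor n/4\rfloor$ and $q=\lfloor p/6\rfloor$. Fix disjoint sets $J_1,J_2,J_3$ of $q$ columns each. Most constructions below have rank one or two and use only these columns and at most $2n_1$ rows.

We raise the rank to $r$ by placing a fixed block in the other $n'\ge n/2$ rows and $p'\ge p/2$ columns, where $\beta$ vanishes. Take the required number of orthogonal vectors $(\cos(\pi k(i-\frac12)/n'))_{i\le n'}$, $k=0,1,\dots$, and repeat each as a column $\lfloor p'/r\rfloor$ times. The entries lie in $[-1,1]$, and the nonzero squared singular values are at least $np/(16r)\ge s^2$. In each construction, \eqref{eq:room} also ensures that all remaining entries lie in $[-1,1]$.

\subsection{Response Noise: the Terms $\sigma^2r\Lambda$ and $\sigma^2p\Lambda$}
We may assume $\sigma>0$. For identification we use no padding. Take $r$ disjoint sets $I_k$ of $q'=\lfloor p/r\rfloor$ columns, and independent uniform signs $\epsilon_{ik}$. Set
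\[
x_i=a\sum_{k\le r}\epsilon_{ik}\one_{I_k},\qquad a^2=\frac{4s^2}{nq'},\qquad
\beta=\frac{\Delta}{\sqrt{q'}}\sum_{k\le r}\omega_k\one_{I_k}.
\]
Since $r\le cn$, the $n\times r$ sign matrix has least singular value at least $\sqrt n/2$ with probability at least $24/25$ \cite[Theorem 4.6.1]{Ver}. On that event $s_r\ge s$, and $\beta$ lies in the row space.

To compare the two values of $\omega_k$, reveal all $\epsilon_{il}$ with $l\ne k$. This can only increase $\mathsf H^2$. The informative part of row $i$ then consists of its observed entries in $I_k$ and its response, less the known contributions. After dividing by the noise standard deviations, it has the form in Lemma~\ref{lem:hell}, with
\[
\E\|u\|^2=\frac{16s^2}{\nu^2n},\qquad\|v\|^2=\frac{16s^2\Delta^2}{n\sigma^2}.
\]
By \eqref{eq:lam}, $\mathsf H^2\lesssim\Delta^2/(\sigma^2\Lambda)$. The choice $\Delta^2=(b^2/r)\wedge c\sigma^2\Lambda$ gives the lower bound $c(b^2\wedge\sigma^2r\Lambda)$.

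For prediction, use $n_1$ rows $x_i=a\epsilon_i\one_{J_1}$ with $a^2=s^2/(n_1q)$, and pad. Let $\beta=\omega\Delta\one_{J_1}/\sqrt q$ with $\omega=\pm1$. The same calculation permits $\Delta^2=b^2\wedge c\sigma^2\Lambda$. Let every test row be $\one_{J_1}$. The law of $Z'$ does not depend on $\omega$, and every test target is $\omega\Delta\sqrt q$. This gives $\MSE\gtrsim pb^2\wedge\sigma^2p\Lambda$.

\subsection{Test Noise: the Term $\nu^2b^2$}
Fix the last training design, and take $\beta=b\one_{J_1}/\sqrt q$. Let test row $i$ be $\omega_i\xi\one_{J_1}$, where $\omega\in\{\pm1\}^m$ and $\xi^2=1\wedge\nu^2/(32q)$. Changing one $\omega_i$ gives Kullback--Leibler divergence $8\xi^2q/\nu^2\le1/4$, which bounds $\mathsf H^2$. The targets are $\omega_i\xi b\sqrt q$. Hence $\MSE\gtrsim pb^2\wedge\nu^2b^2$.

\subsection{The Row Space: the Term $b^2\nu^2p\Lambda$}
The idea is to hide an unknown factor from the responses while letting it determine the minimum-norm model. For $0<\xi\le1$ and $\omega\in\{\pm1\}^{J_3}$, extended by zeros, put
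\[
f=\one_{J_1}+\one_{J_2},\qquad g_\omega=\one_{J_1}+\xi\omega,\qquad a^2=\frac{3s^2}{n_1q}.
\]
Take $n_1$ rows equal to $af$ and $n_1$ rows equal to $a\epsilon_ig_\omega$, with independent uniform signs $\epsilon_i$, and pad. The Gram matrix of $(f,g_\omega)$ is $q\left(\begin{smallmatrix}2&1\\1&1+\xi^2\end{smallmatrix}\right)\succeq(q/3)I$, so $s_r\ge s$. Let
\[
\beta=\frac b{\sqrt{2q}}\Big(f-\frac{g_\omega}{1+\xi^2}\Big).
\]
This vector lies in the row space, has norm at most $b$, and is orthogonal to $g_\omega$. Moreover $\langle f,\beta\rangle$ does not depend on $\omega$. So $y$ is independent of $\omega$ and of the signs $\epsilon_i$.

Changing $\omega_j$ affects only the second group of rows. Apply Lemma~\ref{lem:hell} with $v$ supported on column $j$ and $u$ on the other columns. Here
\[
\E\|u\|^2\lesssim\frac{s^2}{\nu^2n},\qquad\E\|v\|^2\lesssim\frac{\xi^2s^2}{\nu^2np}.
\]
By \eqref{eq:lam}, $\mathsf H^2\lesssim\xi^2/(\nu^2p\Lambda)$, so we may take $\xi^2=1\wedge c\nu^2p\Lambda$. The $q$ coordinates of $\beta$ in $J_3$ equal $-\omega_j\Delta$ with $\Delta\asymp b\xi/\sqrt q$. This gives the lower bound $cb^2(1\wedge\nu^2p\Lambda)$.

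\subsection{Correlated Noise: the Terms $b^2\eta^2$ and $pb^2\eta^2$}
Here we construct two random instances whose data have exactly the same law. Put $e=\one_{J_1}/\sqrt q$ and $f=\one_{J_2}/\sqrt q$. Let $a=4s/\sqrt{n_1}$ and $\kappa=a\wedge(K/2)$, and define $\theta\in(0,\pi/6]$ by $\sin\theta=\kappa/(2a)$. For $\omega=\pm1$ put
\[
g_\omega=a\cos\theta\,e+\omega\kappa\sin\theta\,f,\qquad
k_\omega=-\omega a\sin\theta\,e+\kappa\cos\theta\,f .
\]
Take $n_1$ rows equal to $af$. In $n_1$ further rows, draw independent uniform angles $\phi_i$ and set
\[
x_i=\cos\phi_i\,g_\omega,\qquad w_i=\sin\phi_i\,k_\omega .
\]
Then pad. All other covariate noise is zero.

Given the design, the $w_i$ are independent and symmetric. They satisfy $\|w_i\|\le\sqrt5\,\kappa/2$, so $\|w_i\|_{\psi_2}\le K$, and Assumption~\ref{as:noise} holds. Also
\[
x_i+w_i=a\cos(\phi_i+\omega\theta)\,e+\kappa\sin(\phi_i+\omega\theta)\,f ,
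\]
whose law does not depend on $\omega$.

Let $\xi=(\kappa/a)\tan\theta$. Then $\xi\le1$, $\xi\asymp\kappa^2/a^2\asymp1\wedge\eta$, and $g_\omega=a\cos\theta\,(e+\omega\xi f)$. By Chebyshev's inequality, $\sum_i\cos^2\phi_i\ge n_1/4$ with probability at least $24/25$. On that event the two nonzero squared singular values of this block are at least $n_1a^2/16=s^2$, and its row space is the span of $e$ and $f$.

Take $\beta=\frac b2(f-\omega\xi e)$. It is orthogonal to $g_\omega$, and $\langle f,\beta\rangle=b/2$. Hence $y$ is independent of $\omega$ and of the angles, and the data have the same law for both values of $\omega$. The two models differ by $b\xi$ in norm, which gives the lower bound $cb^2(1\wedge\eta^2)$.

For prediction, let every test row be $\one_{J_1}$. The data still have the same law, while every target equals $-\omega b\xi\sqrt q/2$. Hence $\MSE\gtrsim pb^2(1\wedge\eta^2)$. This completes both proofs. \qed

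\end{document}
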